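\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tors}{_{\mathrm{tors}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Discreteness of Chern numbers of minimal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern numbers $c_1c_2$ of minimal threefolds have no accumulation point, and that $c_1c_2$ bounds the Cartier index of the canonical divisor. In every dimension $n\geq4$ the numbers $c_1^{n-2}c_2$ of minimal $n$-folds do accumulate.
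\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a minimal $n$-fold, that is, a complex projective $\Q$-factorial terminal variety with $K_X$ nef. Since $X$ is smooth in codimension two, the number
\[c(X)=K_X^{n-2}\cdot c_2(X)=(-1)^nc_1^{n-2}c_2(X)\]
is well defined, and Miyaoka \cite{miy} showed that it is non-negative. For a surface it is an integer. From dimension three on it is only a rational number, because the Cartier index of $K_X$ is unbounded. Koll\'ar \cite[Conjecture 3.5]{ko94} conjectured that the non-zero values of $c(X)$ on minimal threefolds stay away from zero. After work of Koll\'ar and of Grassi \cite{gr}, the proof was completed by Hao and Schreieder \cite{hs}. This leaves open whether the values accumulate anywhere else. The analogous question for Iitaka volumes has a positive answer already for elliptic surfaces, because of their multiple fibers.

Several cases of the question are known. Threefolds of general type with bounded $c(X)$ have bounded volume \cite{miy}, hence $\chi(\Oo_X)$ is bounded above \cite{ch}, and Reid's formula \cite{re} then bounds their singularities. In Kodaira dimension zero the singularities were bounded by Kawamata \cite{ka86} and Morrison \cite{mor}. For K3 and Enriques fibrations of Kodaira dimension one over $\Pp^1$, H.-K. Chen \cite{c} deduced from Reid's formula that bounding the degree of $K_X$ leaves only finitely many baskets. Hao and Schreieder proved that $12K_X$ is Cartier if $X$ has Kodaira dimension two and its Iitaka fibration is generically isotrivial. The main remaining case is that of elliptic threefolds with non-constant $j$-invariant. We treat this case, and answer the question in all dimensions.

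\begin{thm}\label{mt}
Let $n\geq2$. The set of numbers $c(X)$, where $X$ runs over all minimal $n$-folds, has no accumulation point in $\R$ if and only if $n\leq3$.
\end{thm}

The three-dimensional case follows from a bound for the singularities.

\begin{thm}\label{ind}
There is a constant $C$ with the following property. Let $X$ be a minimal threefold and let $P\in X$ be a point of index $r\geq2$.
\begin{enumerate}[(1)]
\item If $\kappa(X)\leq1$, then $r\leq50$.
\item If $\kappa(X)=2$, then $r<60$ or $r^2\leq C\cdot c(X)$.
\item If $\kappa(X)=3$, then $r\leq C\cdot c(X)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{fin}
For every $N$ there is an integer $R>0$ such that $RK_X$ is Cartier for all minimal threefolds with $c(X)\leq N$. These threefolds have only finitely many pairs of Chern numbers $(c_1^3,c_1c_2)$.
\end{cor}

The essential part of Theorem \ref{ind} is (2), while (3) is a direct consequence of the results quoted above. The exponent in (2) is optimal by Example \ref{sharp}. We have not tried to optimize the numbers $50$ and $60$, and we do not compute $C$.

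Here is an outline of the proof. Suppose that $\kappa(X)\leq2$. Near one fiber of the Iitaka fibration $K_X$ is torsion, so there is a cover with trivial canonical bundle. A point of index $r$ gives an automorphism of order $r$ of this cover. By the classification of terminal singularities, all local terms in its Lefschetz formula have the same argument, so they cannot cancel. The global term is bounded. This is a local form of Reid's formula, and arguments of the same kind were used in \cite{mp} for del Pezzo fibrations and in \cite{kk} for crepant divisors. It proves (1). For an elliptic fibration it shows that a point of large index lies over a curve of multiple fibers. We then use discrepancies and monodromy to prove that the $j$-invariant is not constant on this curve. The curve therefore dominates a modular curve of large level, which forces $c(X)$ to be large.

Section \ref{sp} contains the tools. Kodaira dimensions zero and one are treated in Section \ref{slow}, and elliptic fibrations in Section \ref{sell}. In Section \ref{sd} we prove the theorems and give two examples, one of which is a sequence of fourfolds with $c(X)=24-36/r$.

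\section{Preliminary}\label{sp}
\subsection{Terminal singularities and the second Chern class}\label{sterm}
Let $P\in X$ be a terminal threefold point of index $r\geq2$. By \cite{mori} and \cite[Section 6]{re}, its index one cover is a hypersurface $(\varphi=0)\subset\Cc^4$ with at most an isolated singularity. A generator of the covering group acts on suitable coordinates with eigenvalues
\begin{equation}\label{eig}
(\xi,\ \xi^{-1},\ \zeta,\ \epsilon),
\end{equation}
and it multiplies $\varphi$ by $\epsilon$. Here $\xi$ and $\zeta$ are primitive $r$-th roots of unity, and $\epsilon=1$ except for the type $cAx/4$, where $\epsilon=-1$. In particular a generator of the canonical sheaf of the cover has eigenvalue $\zeta$. There is an exceptional divisor over $P$ with discrepancy $1/r$ \cite{ka92}.

If $X$ is a projective terminal threefold with basket $\B(X)$, then \cite[Section 10]{re}
\begin{equation}\label{reid}
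K_X\cdot c_2(X)=-24\chi(\Oo_X)+\sum_{Q\in\B(X)}\Big(r_Q-\frac1{r_Q}\Big).
\end{equation}
The basket points which come from a point of index $r$ have indices dividing $r$, and at least one of them has index $r$.

We will also use the following computation from \cite[Section 2]{hs}. Let $X$ be a minimal $n$-fold with an elliptic fibration $f\colon X\to S$ such that $K_X\sim_\Q f^*L$, where $L$ is semi-ample and big. Let $H$ be the intersection of $n-2$ general members of $|lL|$, for $l$ sufficiently divisible. Then $f^{-1}(H)$ is a smooth relatively minimal elliptic surface in the smooth locus of $X$. Its canonical class and its normal bundle come from the curve $H$, so
\begin{equation}\label{euler}
l^{n-2}c(X)=\chi_{\mathrm{top}}(f^{-1}(H)).
\end{equation}

\subsection{Equidimensional models}
The next lemma is known (cf. \cite[Appendix A]{na02}), and we recall the short proof.

\begin{lem}\label{equi}
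Let $X$ be a minimal threefold with $\kappa(X)\leq2$. After finitely many flops, there is an equidimensional morphism $f\colon X\to S$ with connected fibers onto a normal projective variety, such that $K_X\sim_\Q f^*L$ with $L$ semi-ample and big.
\end{lem}
\begin{proof}
By abundance the Iitaka fibration has all these properties, except that for $\kappa(X)=2$ it may contract a divisor to a point $x\in S$. In that case take a linear system on $S$ with base locus $\{x\}$. Write a general member of its pull-back as $D+F$, where $D$ is mobile and $F\neq0$ lies over $x$. For small $\varepsilon>0$, a $(K_X+\varepsilon D)$-minimal model program over $S$ consists of flops. On its output $X_1$ the transform of $D$ is semi-ample over $S$ \cite{kmm}, and it defines $X_1\to S_1\to S$. The second map is birational because $D$ is vertical.

If $S_1\to S$ were an isomorphism, the transform of $F$ would be a vertical divisor which is $\Q$-linearly trivial over $S$. It would then be the pull-back of a $\Q$-Cartier divisor on $S$, which is impossible since it lies over a point. Thus $\rho(S)<\rho(S_1)\leq\rho(X)$, and the process stops.
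\end{proof}

Flops preserve the analytic types of the singular points \cite{ko89}, so they preserve $c(X)$ by (\ref{reid}). Until the end of Section \ref{sell}, we let $f\colon X\to S$ be as in Lemma \ref{equi}, we put $k=\dim S=\kappa(X)$, and we fix a point $P\in X$ of index $r\geq2$.

\subsection{Local covers}
\begin{lem}\label{cover}
There are a commutative diagram
\[\xymatrix{Y\ar[r]\ar[d]_h & X\ar[d]^f\\ T\ar[r] & S}\]
and an automorphism $g$ of $Y$ over $X$, of order $r$, which acts on $T$ and fixes a point $Q$ over $P$, such that the following hold.
\begin{enumerate}[(1)]
\item The horizontal maps are quasi-finite and $Y\to X$ is \'etale in codimension one. The variety $T$ is smooth, and $h$ is projective and flat with connected fibers. If $k=2$, the generic fiber of $h$ is the base change of that of $f$.
\item $\omega_Y$ has a generator $\Omega$ with $g^*\Omega=\zeta\Omega$, where $\zeta$ is a primitive $r$-th root of unity.
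\item Every non-trivial power of $g$ has finitely many fixed points. The quotient of $Y$ by any subgroup of $\langle g\rangle$ is terminal.
\item There are \'etale coordinates $z_1,\dots,z_k$ on $T$ whose only common zero is $o=h(Q)$, and $g^*z_\nu=u_\nu z_\nu$ for roots of unity $u_\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
We work over the henselization of $S$ at $f(P)$, and descend to an \'etale neighborhood at the end. Now $K_X$ is torsion. Let $Y_1\to X$ be the associated connected cyclic cover. Then $\omega_{Y_1}$ is generated by an eigenform of the covering group. Let $Y_1\to T_1\to S$ be the Stein factorization. If $k\leq1$, put $Y=Y_1$ and $T=T_1$.

If $k=2$, we can choose $K_X$ to be vertical, so $Y_1$ is the normalized base change of $X$ to $T_1$. The canonical bundle formula gives a boundary which makes $T_1$ klt \cite{na88}, so $T_1$ is a quotient singularity. Let $T\to T_1$ be the smooth cover which extends the universal cover of the punctured germ, and let $Y$ be the normalized base change of $Y_1$. Since $Y_1\to T_1$ is equidimensional, $Y\to Y_1$ is \'etale in codimension one. Automorphisms of $T_1$ lift to $T$, so $Y\to X$ is Galois.

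In all cases $Y\to X$ is \'etale over the smooth locus of $X$, and every intermediate cover is terminal. Choose $Q\in Y$ over $P$. As $K_Y$ is Cartier, the germ $(Y,Q)$ dominates the index one cover of $(X,P)$. The link of that cover is simply connected, so the two germs are equal. The stabilizer of $Q$ is therefore cyclic of order $r$, and we let $g$ be a generator. This gives (2) and (3). The map $h$ is flat because $Y$ is Cohen--Macaulay and equidimensional over the smooth variety $T$. We get (4) by choosing eigenfunctions as local parameters and shrinking $T$.
\end{proof}

After changing the generator $g$, we may and do assume that its eigenvalues at $Q$ are as in (\ref{eig}) with
\[\xi=e^{2\pi\sqrt{-1}/r}.\]
Thus $|1-\xi|\leq2\pi/r$, and $|1-u|\geq|1-\xi|$ for every $r$-th root of unity $u\neq1$.

\subsection{The Lefschetz formula}
Let $Z=h^{-1}(o)$ be the scheme-theoretic fiber. For $0<i<r$ put
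\[\Lambda_i=\sum_l(-1)^l\tr\big(g^i\mid H^l(Z,\Oo_Z)\big).\]

\begin{lem}\label{lef}
There is a real number $\rho_i\geq|1-\xi^i|^{-2}$ such that
\[\Lambda_i=\frac{\rho_i}{1-\zeta^i}\prod_{\nu=1}^k(1-u_\nu^i).\]
In particular
\begin{equation}\label{key}
\prod_{\nu=1}^k|1-u_\nu^i|\leq|\Lambda_i|\cdot|1-\zeta^i|\cdot|1-\xi^i|^2.
\end{equation}
\end{lem}
\begin{proof}
Put $\gamma=g^i$. By the Lefschetz--Riemann--Roch theorem \cite{bfq}, $\Lambda_i$ is a sum of local terms over the fixed points $Q'\in Z$ of $\gamma$. Embed a neighborhood of $Q'$ equivariantly in a smooth variety $M$, and let $N^\vee$ be the conormal space of the fixed locus $M^\gamma$ at $Q'$. The local term is
\[\frac{\sum_l(-1)^l\tr\big(\gamma\mid\operatorname{Tor}_l^{\Oo_M}(\Oo_Z,\Oo_{M^\gamma})_{Q'}\big)}{\det(1-\gamma\mid N^\vee)}.\]

The germ $(Y,Q')$ is the index one cover of a terminal point of $Y/\langle\gamma\rangle$. So we may take $\dim M=4$ and $Y=(\varphi=0)$, with eigenvalues $(\xi',\xi'^{-1},\zeta^i,\epsilon)$ as in (\ref{eig}). The third eigenvalue is $\zeta^i$ for every $Q'$, because it is the eigenvalue of $\Omega$. The scheme $Z$ is cut out by the regular sequence $\varphi,z_1,\dots,z_k$, and we compute with its Koszul complex.

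If $\epsilon=1$, then $M^\gamma$ is a curve. As $Q'$ is an isolated fixed point of $Y$, the function $\varphi$ vanishes on this curve to a finite order $n'\geq1$. The local term is then
\[\frac{n'\prod_\nu(1-u_\nu^i)}{|1-\xi'|^2(1-\zeta^i)}.\]
If $\epsilon\neq1$, then $M^\gamma$ is a point. The factor $1-\epsilon$ cancels, and we get the same expression with $n'=1$. Hence $\rho_i=\sum_{Q'}n'/|1-\xi'|^2$. At $Q'=Q$ we have $\xi'=\xi^i$, which gives the lower bound.
\end{proof}

\subsection{Multiple fibers}\label{smult}
Let $K$ be the function field of a complex surface, let $V$ be a curve of genus one over $K$, and let $\eta\neq0$ be a regular one-form on $V$. The Jacobian $J$ of $V$ has a unique equation
\[y^2=x^3+ax+b,\qquad a,b\in K,\]
for which $\eta$ corresponds to $dx/y$. For a prime divisor $E$ over the surface, put
\[e(E)=\min\{3\ord_Ea,\ 2\ord_Eb\},\]
and let $m(E)$ be the multiplicity of the special fiber of the minimal regular model of $V$ over the valuation ring of $E$. We recall some classical facts, for which see \cite{kod} and \cite{llr}.

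The curve $J$ is semistable at $E$ if and only if $12\mid e(E)$, and this holds whenever $m(E)>1$. In the semistable case every component of the special fiber has multiplicity $m(E)$. The form $\eta$ is a N\'eron differential at $E$ if and only if $0\leq e(E)<12$. As a section of the relative dualizing sheaf of the minimal regular model, a N\'eron differential vanishes along $1-1/m(E)$ times the special fiber.

Let $K'\supset K$ be a henselian discretely valued field with algebraically closed residue field of characteristic zero, and let $\sigma$ be a topological generator of its absolute Galois group. Then
\begin{equation}\label{ogg}
H^1(K',J)\cong H^1(K',J\tors)\cong J\tors/(\sigma-1)J\tors,
\end{equation}
and the order of the class of $V$ in this group is the multiplicity of the special fiber.

\begin{lem}\label{mult}
Assume that $12\mid e(E)$ and put $m=m(E)$. Choose $w\in K$ with $\ord_Ew=e(E)/12$, and let $\bar a,\bar b\in\Cc(E)$ be the residues of $a/w^4$ and $b/w^6$.
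\begin{enumerate}[(1)]
\item If $\theta\neq0$ is a rational two-form on the surface and $E'$ is a component of the special fiber over $E$, then
\[\ord_{E'}(\theta\wedge\eta)+1=m\Big(\ord_E\theta+1-\frac{e(E)}{12}\Big).\]
\item If $m\geq5$, then $\min\{3\ord_x\bar a,\ 2\ord_x\bar b\}$ is divisible by $12$ at every place $x$ of $\Cc(E)$.
\item If $m\geq5$ and $j|_E$ is not constant, then $\deg(j|_E)>3m^2/10$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $w\eta$ is a N\'eron differential, which gives (1).

Apply (\ref{ogg}) to the maximal unramified extension of the completion of $K$ at $E$. The isomorphism is equivariant for the absolute Galois group of $\Cc(E)$, because $K$ contains all roots of unity. So the class of $V$ gives an invariant element of order $m$ in $J\tors/(\sigma-1)J\tors$.

Suppose that the cubic $y^2=x^3+\bar ax+\bar b$ is smooth. Then this element is a $\Cc(E)$-point of order $m$ on it. At a place of additive reduction the torsion group has order at most $4$, and (2) follows. Moreover $j|_E$ factors through $X_1(m)$, whose degree over the $j$-line is
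\[\frac{m^2}2\prod_{p\mid m}(1-p^{-2})>\frac{3m^2}{\pi^2}>\frac{3m^2}{10}.\]

Suppose that the cubic is singular. Then $j|_E\equiv\infty$, and $\bar a=-3\lambda^2$, $\bar b=2\lambda^3$ with $\lambda\in\Cc(E)^*$. By Tate uniformization the group of coinvariants is $\Q/\Z$, on which the Galois group acts through the quadratic character of $\sqrt\lambda$. Since $m>2$, the function $\lambda$ is a square, and (2) follows.
\end{proof}

\section{Kodaira dimension zero or one}\label{slow}
\begin{pro}\label{low}
If $k\leq1$, then $r\leq50$.
\end{pro}
\begin{proof}
Let $k=0$. Then $Z=Y$ is a projective terminal threefold with $K_Y\sim0$, so $h^2(\Oo_Y)=h^1(\Oo_Y)\leq3$ and $|\Lambda_1|\leq8$. Inequality (\ref{key}) gives $1\leq16|1-\xi|^2$, so $r\leq8\pi$.

Let $k=1$. A general fiber $F$ of $h$ is a K3 surface or an abelian surface. The sheaves $R^lh_*\Oo_Y\cong R^lh_*\omega_Y$ are torsion free \cite{ko86}, hence locally free. Thus $h^l(\Oo_Z)=h^l(\Oo_F)$ and $|\Lambda_1|\leq4$. If $u_1\neq1$, then (\ref{key}) gives
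\[|1-\xi|\leq|1-u_1|\leq8|1-\xi|^2,\]
so $r\leq16\pi<51$.

If $u_1=1$, then $g$ acts trivially on $T$. It acts on $F$ without fixed points, and with eigenvalue $\zeta$ on $H^0(F,K_F)$. For a K3 surface the holomorphic Lefschetz formula gives $\zeta=-1$. For an abelian surface $\zeta$ is an eigenvalue on $H^2(F,\Z)\cong\Z^6$, so $[\Q(\zeta):\Q]\leq6$ and $r\leq18$.
\end{proof}

\section{Elliptic fibrations}\label{sell}
Throughout this section $k=2$ and $r\geq60$.

\subsection{The action on the base}
\begin{lem}\label{refl}
After renumbering, $u_1=1$ and $u_2=\zeta$.
\end{lem}
\begin{proof}
The sheaf $R^1h_*\Oo_Y\cong R^1h_*\omega_Y\cong\omega_T$ is invertible \cite[Proposition 7.6]{ko86}. Hence $h^1(\Oo_Z)=1$, and $h^0(\Oo_Z)=1$ by flatness. The generator $\Omega/(dz_1\wedge dz_2)$ of $\omega_Z$ has eigenvalue $\zeta/(u_1u_2)$. By Serre duality
\[\Lambda_i=1-(u_1u_2/\zeta)^i,\]
and in particular $|\Lambda_i|\leq2$.

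Assume that $u_1\neq1$ and $u_2\neq1$. Write $u_\nu=\xi^{a_\nu}$ with $1\leq|a_\nu|\leq r/2$. Inequality (\ref{key}) for $i=1$ reads $|1-u_1||1-u_2|\leq4|1-\xi|^2$, so $|1-u_\nu|\leq4|1-\xi|$ for both $\nu$. On the other hand
\[\frac{|1-\xi^5|}{|1-\xi|}=1+2\cos\frac{2\pi}r+2\cos\frac{4\pi}r>4.\]
Hence $|a_\nu|\leq4$.

By Dirichlet's approximation theorem there is an integer $1\leq i\leq12$ with $|1-\zeta^i|\leq2\pi/13$. Since $r\geq60$, we have $i\leq|a_\nu|i\leq r-i$, and therefore $|1-u_\nu^i|\geq|1-\xi^i|>0$. Now (\ref{key}) gives
\[1\leq2|1-\zeta^i|\leq\frac{4\pi}{13},\]
which is false. So we may assume that $u_1=1$. Lemma \ref{lef} then gives $\Lambda_1=0$, that is, $u_2=\zeta$.
\end{proof}

Put $X'=Y/\langle g\rangle$ and $T'=T/\langle g\rangle$, and write $o$ also for its image in $T'$. The threefold $X'$ is terminal, and the image $P'$ of $Q$ has index $r$. After shrinking, $T'$ is smooth with coordinates $s=z_1$ and $t=z_2^r$, and the curve $\Gamma'=(t=0)$ is irreducible. The map $T\to T'$ is \'etale outside $\Gamma'$.

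The relative form $\eta=\Omega/(dz_1\wedge dz_2)$ is $g$-invariant, so it descends to the generic fiber of $X'\to T'$. We apply the notation of Section \ref{smult} to this curve and this form. Note that
\begin{equation}\label{form}
\Omega=\tfrac1r\,t^{1/r-1}\,ds\wedge dt\wedge\eta,
\end{equation}
and that $\Omega^{\otimes r}$ generates $\Oo_{X'}(rK_{X'})$.

Over the generic point of any curve in $T$, the variety $Y$ is regular and $\eta$ generates its relative dualizing sheaf. So the fiber there is not multiple, and $\eta$ is a N\'eron differential. It follows that $a$ and $b$ are regular on $T'$, and that
\begin{equation}\label{other}
e(D)<12\quad\text{and}\quad m(D)=1\qquad\text{for every curve }D\neq\Gamma'\text{ in }T'.
\end{equation}
It also follows that $r\,e(\Gamma')<12$, so $e(\Gamma')=0$.

Let $E$ be the monomial divisor over $T'$ with $\ord_Es=p$ and $\ord_Et=q$, where $p$ and $q$ are coprime, and assume that $12\mid e(E)$. By (\ref{form}) and Lemma \ref{mult}(1), the left side of the next inequality is the log discrepancy of a divisor over $X'$. Thus
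\begin{equation}\label{disc}
m(E)\Big(p+\frac qr-\frac{e(E)}{12}\Big)\geq1.
\end{equation}
For $E=\Gamma'$ we have $(p,q)=(0,1)$. In this case equality holds, since $X'$ itself is the minimal regular model over the generic point of $\Gamma'$. Hence $m(\Gamma')=r$.

\subsection{The curve of multiple fibers}
\begin{lem}\label{ss}
The functions $a$ and $b$ do not both vanish at $o$.
\end{lem}
\begin{proof}
Put $d=\min\{3\ord_o(a|_{\Gamma'}),\ 2\ord_o(b|_{\Gamma'})\}$. We have to show that $d=0$. By Lemma \ref{mult}(2), $d$ is divisible by $12$. If $d\geq24$, take $(p,q)=(1,d)$. Then $e(E)=d$ and $1+d/r-d/12<0$, which contradicts (\ref{disc}).

Assume that $d=12$, and expand $a$ and $b$ as power series in $s$ and $t$. Consider the numbers $(4-i)/l$ for the monomials $s^it^l$ of $a$ with $l\geq1$, and the numbers $(6-i)/l$ for those of $b$. By (\ref{other}) we cannot have both $s^4\mid a$ and $s^6\mid b$, so one of these numbers is positive. Write the largest one as $q/p$ in lowest terms. Then $q\leq6$. The corresponding divisor $E$ satisfies $\ord_Ea\geq4p$ and $\ord_Eb\geq6p$, and $e(E)=12p$ because $d=12$. By (\ref{disc}),
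\[m(E)\geq r/q\geq10.\]

We have $\Cc(E)=\Cc(\tau)$ with $\tau=t^p/s^q$. The residues $\bar a$ and $\bar b$ of $a/s^4$ and $b/s^6$ are polynomials in $\tau$, of degrees at most $4/q$ and $6/q$. They do not both vanish at $\tau=0$, and by the choice of $q/p$ they are not both constant. View them as sections of $\Oo_{\Pp^1}(4)$ and $\Oo_{\Pp^1}(6)$.

If they had no common zero, $j|_E$ would have degree $12$, contradicting Lemma \ref{mult}(3). So they have a common zero, and by Lemma \ref{mult}(2) they vanish there to orders at least $4$ and $6$. This zero is neither $0$ nor $\infty$. Therefore
\[\bar a=\alpha(1-\mu\tau)^4,\qquad\bar b=\beta(1-\mu\tau)^6,\]
with constants $\mu\neq0$ and $(\alpha,\beta)\neq(0,0)$. It follows that $q=1$, and that the parts of $a$ and $b$ of weights $4p$ and $6p$ are $\alpha(s-\mu t^p)^4$ and $\beta(s-\mu t^p)^6$.

Now replace $s$ by $s-\mu t^p$. This changes neither $d$ nor (\ref{form}), and it makes $q/p$ strictly smaller. So the argument can be repeated indefinitely. We get integers $p_1<p_2<\cdots$ and a formal coordinate $\hat s=s-\sum_n\mu_nt^{p_n}$ such that
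\[a\in(\hat s,t^{p_n})^4\quad\text{and}\quad b\in(\hat s,t^{p_n})^6\qquad\text{for all }n.\]
Thus $\hat s^4\mid a$ and $\hat s^6\mid b$ in $\Cc[[s,t]]$. Then $(\hat s=0)$ is a formal branch of an algebraic curve $D\neq\Gamma'$ with $e(D)\geq12$, which contradicts (\ref{other}).
\end{proof}

\begin{lem}\label{nonc}
The $j$-invariant is not constant on $\Gamma'$.
\end{lem}
\begin{proof}
Put $\Delta=4a^3+27b^2$. If $\Delta(o)=0$ and $\Delta|_{\Gamma'}\not\equiv0$, then $j|_{\Gamma'}$ has an isolated pole at $o$ by Lemma \ref{ss}, and we are done. So we assume that $\Delta(o)\neq0$ or $\Delta|_{\Gamma'}\equiv0$, and derive a contradiction.

Over a Zariski open subset of $T'\setminus\Gamma'$ on which $\Delta\neq0$, the fibration $X'\to T'$ is the $J$-torsor induced by a $J[N]$-torsor, for some $N$. Let $U$ be the intersection of this subset with a small ball around $o$. We may assume that $U$ is the complement in the ball of finitely many branches of curves through $o$. Let $\Hh$ be the local system on $U$ of first homology groups of the fibers. The $J[N]$-torsor gives a class
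\[\delta\in H^1(U,\Hh\otimes\Q/\Z).\]

By Lemma \ref{ss} the Weierstrass cubic $W_o$ over $o$ is smooth or nodal. The Weierstrass family over the ball retracts onto $W_o$, which gives a map from $\Hh$ onto the constant local system $H_1(W_o,\Z)$. The image of $\delta$ is a homomorphism
\[\chi\colon H_1(U,\Z)\to H_1(W_o,\Q/\Z).\]
The group $H_1(U,\Z)$ is freely generated by the meridians of the branches. By (\ref{ogg}) and (\ref{other}), $\chi$ vanishes on the meridian of every branch other than $\Gamma'$.

Let $\sigma$ be the meridian of $\Gamma'$. If $\Delta(o)\neq0$, then $\sigma$ acts trivially on $\Hh\cong H_1(W_o,\Z)$. If $\Delta|_{\Gamma'}\equiv0$, then $\sigma$ acts by a non-zero power of the Dehn twist along the vanishing cycle, and this cycle generates the kernel of $\Hh\to H_1(W_o,\Z)$. In both cases the coinvariants of $\sigma$ on $\Hh\otimes\Q/\Z$ map isomorphically to $H_1(W_o,\Q/\Z)$. So $\chi(\sigma)$ has order $m(\Gamma')=r$.

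Let $E'$ be a divisor over $P'\in X'$ with discrepancy $1/r$. By (\ref{form}) we have $\ord_{E'}t\equiv1\pmod r$. Take a general small disc transverse to $E'$ on a resolution of $X'$. The punctured disc maps to $U$, and the fibration pulled back to it has a section which extends over the center. By (\ref{ogg}), $\chi$ vanishes on the boundary loop of the disc. But this loop has linking number $\ord_{E'}t$ with $\Gamma'$, so the value of $\chi$ on it is $\chi(\sigma)\neq0$.
\end{proof}

\subsection{The second Chern class}
We use the following theorem of Birkar and Zhang.

\begin{thm}[{\cite[Theorem 8.1]{bz}}]\label{bz}
Fix $n$ and a set $I\subset\R_{\geq0}$ which satisfies the descending chain condition. There is $0<\varepsilon<1$ with the following property. Let $(W,B)$ be a projective log canonical pair of dimension $n$ with coefficients in $I$, and let $M$ be a linear combination of nef Cartier divisors with coefficients in $I$. If $K_W+B+M$ is big, then so is $K_W+(1-\varepsilon)(B+M)$.
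\end{thm}

\begin{pro}\label{ell}
There is an absolute constant $C$ such that $r^2\leq C\cdot c(X)$.
\end{pro}
\begin{proof}
Let $\Gamma\subset S$ be the closure of the image of $\Gamma'$, and let $m$ be the multiplicity of the fiber of $f$ over its generic point. Since $X'\to X$ is \'etale in codimension one and $m(\Gamma')=r$, we have $r\mid m$. By Lemma \ref{nonc} and Lemma \ref{mult}(3),
\[\deg(j|_\Gamma)>3r^2/10.\]

Let $\pi\colon\tilde S\to S$ be a sufficiently high resolution, on which $j$ is a morphism, and put $M=\frac1{12}j^*\Oo_{\Pp^1}(1)$. The canonical bundle formula \cite{kod,fu} gives
\[\pi^*L\sim_\Q K_{\tilde S}+B_{\tilde S}+M,\]
where $B_{\tilde S}$ has coefficients at most one. The coefficients of the components which are not $\pi$-exceptional lie in $\{\frac16,\frac14,\frac13\}\cup\{1-\frac1l\mid l\geq1\}$. The strict transform $\tilde\Gamma$ of $\Gamma$ has coefficient $1-1/m\geq1/2$.

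Raise the coefficients of all exceptional curves to one and apply Theorem \ref{bz}. We find an absolute constant $\varepsilon>0$ such that $L-\frac\varepsilon2\Gamma$ is big on the $\Q$-factorial surface $S$. Hence $\pi^*L-\frac\varepsilon2\tilde\Gamma$ is big. As $M$ is nef,
\[12M\cdot\pi^*L\geq\frac\varepsilon2\cdot12M\cdot\tilde\Gamma=\frac\varepsilon2\deg(j|_\Gamma).\]

Finally, on a relatively minimal elliptic surface, the fiber over a pole of $j$ has Euler number at least the order of the pole. So the Euler number of the surface is at least the degree of $j$, and (\ref{euler}) gives $c(X)\geq12M\cdot\pi^*L$. Therefore $c(X)>3\varepsilon r^2/20$.
\end{proof}

\section{Discreteness of Chern numbers}\label{sd}
\begin{proof}[Proof of Theorem \ref{ind}]
Parts (1) and (2) follow from Lemma \ref{equi} and Propositions \ref{low} and \ref{ell}. Let $X$ be of general type. By \cite{ch} there is an absolute constant $C_0>0$ with $\chi(\Oo_X)\leq C_0K_X^3$, and $K_X^3\leq3c(X)$ by \cite{miy}. So (\ref{reid}) gives
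\[\frac34r\leq r-\frac1r\leq c(X)+24\chi(\Oo_X)\leq(1+72C_0)\,c(X).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{fin}]
By Theorem \ref{ind} all local indices are bounded in terms of $N$. Let $R$ be a common multiple of their possible values. Then $RK_X$ is Cartier, so $R^3K_X^3\in\Z$, and $R\,c(X)\in\Z$ by (\ref{reid}). It remains to note that $0\leq K_X^3\leq3c(X)\leq3N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
For $n=2$ the numbers $c(X)$ are integers, and for $n=3$ we apply Corollary \ref{fin}. Example \ref{four} below gives minimal fourfolds with $K_X^4=0$ whose numbers $c(X)$ accumulate. If $X$ is a minimal $n$-fold with $K_X^n=0$ and $G$ is a curve of genus two, then $X\times G$ is minimal, $K_{X\times G}^{n+1}=0$ and $c(X\times G)=2(n-1)c(X)$. This settles all $n\geq4$.
\end{proof}

\begin{eg}\label{sharp}
We show that the exponent in Theorem \ref{ind}(2) is optimal. Let $r\geq11$ be a prime and let $\mathcal E\to X_1(r)$ be the elliptic modular surface. It is minimal of Kodaira dimension one, and its Euler number is $(r^2-1)/2$. Translation by the section of order $r$ can fix only nodes of singular fibers, and it acts with determinant one at its fixed points. It does have fixed points, because its holomorphic Lefschetz number is $\chi(\Oo_{\mathcal E})\neq0$.

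Let $G\to\Pp^1$ be a cyclic cover of degree $r$ branched at three points, so that $\deg K_G=r-3$. The diagonal quotient $X=(\mathcal E\times G)/(\Z/r)$ has isolated singularities of types $\frac1r(a,-a,1)$. It is a minimal threefold of Kodaira dimension two with points of index $r$, and
\[c(X)=\frac{(r^2-1)(r-3)}{2r}<\frac{r^2}2.\]
\end{eg}

\begin{eg}\label{four}
For every odd $r\geq3$ we construct a minimal fourfold of Kodaira dimension three with
\[c(X)=24-\frac{36}r.\]

We start with a toric threefold. In $\Z^3$ take
\begin{gather*}
v_0=(0,1,0),\quad v_1=(1,0,0),\quad v_2=(1,-1,0),\quad v_3=(-1,0,0),\quad v_4=(-1,3,0),\\
w_1=(-1,1,r),\quad w_2=(0,0,1),\quad w_3=(0,2,-1).
\end{gather*}
The five cones $\langle w_3,v_i,v_{i+1}\rangle$, $i\in\Z/5$, subdivide the lower half-space. The seven cones
\begin{gather*}
\langle w_1,v_3,v_4\rangle,\quad\langle w_1,v_4,v_0\rangle,\quad\langle w_1,v_0,v_1\rangle,\quad\langle w_2,v_1,v_2\rangle,\quad\langle w_2,v_2,v_3\rangle,\\
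\langle w_1,w_2,v_1\rangle,\quad\langle w_1,w_2,v_3\rangle
\end{gather*}
subdivide the upper one. Let $W_0$ be the resulting complete toric variety. The cones $\langle w_1,v_0,v_1\rangle$ and $\langle w_1,v_4,v_0\rangle$ give terminal points of types $\frac1r(1,-1,1)$ and $\frac1r(1,-1,2)$. The two cones which contain $v_3$ and $v_4$ are Gorenstein, and all others are smooth. So $W_0$ has canonical singularities.

Let $D=D_{v_0}$. The four walls which contain $v_0$ have the relations
\begin{gather*}
v_1+v_4-3v_0=0\quad\text{(twice)},\\
w_1+rw_3+v_1-(2r+1)v_0=0,\qquad w_1+rw_3-v_4-(2r-2)v_0=0.
\end{gather*}
The surface $D$ has Picard number two, and it is a $\Pp^1$-fibration with two disjoint sections. By these relations $K_{W_0}$ has degree $1$ on a general fiber, and degrees $1-1/r$ and $1-2/r$ on the sections. Hence $K_{W_0}|_D$ is ample, and its square is the sum of the last two degrees:
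\[K_{W_0}^2\cdot D=2-\frac3r.\]

The relations of the other fourteen walls are obtained by equating to zero the expressions
\begin{gather*}
v_0+rw_2-w_1-v_1,\qquad3v_0+v_3-v_4,\qquad v_0+v_2-v_1,\qquad w_1+v_2-rw_2,\\
v_1+v_3,\qquad v_4+3rw_2-3w_1+2v_3,\qquad3v_2+v_4+2v_3,\qquad w_2+w_3-2v_1+2v_2,\\
w_2+w_3+2v_2+2v_3,\qquad3w_1+3rw_3-(2r+1)v_4+(2r-2)v_3.
\end{gather*}
They show that $H=D_{w_2}+(r+1)D_{v_2}+D_{v_3}$ is positive on every invariant curve not contained in $D$. It is trivial on $D$. So for $N$ large and divisible, $NH$ is Cartier and base point free, and $K_{W_0}+NH$ is ample.

Let $\iota$ be the element $v_0(-1)$ of the torus. No other generator of the fan is congruent to $v_0$ modulo $2$, so $D$ is the only divisor which $\iota$ fixes pointwise. Linearize $\Oo(NH)$ so that $\iota$ acts trivially on its restriction to $D$. The invariant sections of $2NH$ have no base point, since they include the squares of the monomial sections of $NH$. Let $W\to W_0$ be the double cover defined by a general invariant section. By Bertini's theorem on a resolution, $W$ has canonical singularities, and $K_W$ is ample. The involution lifts to $W$. The divisorial part of its fixed locus is the preimage $D_W$ of $D$, which is \'etale of degree two over $D$. Thus $K_W^2\cdot D_W=4-6/r$.

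Let $E$ be an elliptic curve and put $X_0=(W\times E)/\langle(\iota,-1)\rangle$. The quotient map is \'etale in codimension one. If $\tilde W$ is an equivariant resolution of $W$, then the fixed locus in $\tilde W\times E$ has codimension at least two, so its quotient has canonical singularities. It follows that $X_0$ has canonical singularities as well. Let $X\to X_0$ be a $\Q$-factorial terminalization \cite{bchm}.

Then $X$ is a minimal fourfold with an elliptic fibration $f\colon X\to W/\iota$. We have $K_X\sim_\Q f^*L$, where $L$ is ample and pulls back to $K_W$. Outside a subset of codimension two of the base, the singular fibers lie over the image $B$ of $D_W$ and have type $\mathrm I_0^*$. By (\ref{euler}),
\[c(X)=6L^2\cdot B=6K_W^2\cdot D_W=24-\frac{36}r.\]
\end{eg}

\end{document}
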